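\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[The Ishii--Koll\'ar theorems on arc families]
{Short proofs of the Ishii--Koll\'ar theorems on arc families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ishii and Koll\'ar showed that every essential divisor over a toric
singularity comes from a family of arcs, and that this is false for a
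certain 4-dimensional hypersurface. We give short proofs of both
results. The first rests on one division with remainder, the second on
counting equations.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
To each irreducible family of arcs through the singular locus of a
variety, Nash \cite{nash} attached an essential divisor. He showed that
the resulting {\it Nash map} is injective and asked whether it is onto.
Ishii and Koll\'ar \cite{IK} proved that the answer is yes for toric
singularities and no for
$$
x_1^3+x_2^3+x_3^3+x_4^3+x_5^6=0.
$$
In characteristic zero the answer is now known to be yes for surfaces
\cite{FP} and no for threefolds \cite{dF,JK}.

This note reproves both results of \cite{IK} at full strength. For toric
singularities see Theorem \ref{toric}. As in \cite{IK} and in the later
accounts \cite[Theorem 6.13]{survey} and \cite[\S 2]{BLM}, we compare
arc families and essential divisors with the minimal elements of a set
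of lattice points. The main work is to find a resolution that omits a
given non-minimal point. Following Bouvier and Gonzalez-Sprinberg
\cite{BG} (see also \cite{B}), this is done in \cite[Lemma 3.15]{IK} by
placing the point inside a regular 2-dimensional cone. That cone is
extracted from the minimal resolution of a toric surface and then
tracked through two inductive subdivision procedures. We keep their
idea, but give the cone by a formula (Lemma \ref{split}). One blow-up
then makes the tracking unnecessary.

The counterexample in \cite{IK} uses lines on the tangent cone, the
cohomology of their normal bundles, and the irrationality of the cubic
threefold. We need none of these. We deform arcs by solving $m+1$
equations in $n\geq m+2$ unknowns. This gives Theorem \ref{notnash},
whose hypotheses are weaker than those of \cite[Theorem 4.3]{IK}.
The count is a hypersurface version of a dimension bound of Mourtada and
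Reguera \cite{MR} (see \cite{CFD} for positive characteristic), and the
reduction to finitely many equations is in the spirit of Drinfeld
\cite{Dr}. We prove it directly. To see that the divisor in question is
essential we adapt the discrepancy argument of de Fernex
\cite[\S 5]{dF} and Johnson and Koll\'ar \cite[\S 2]{JK}. The example
then also works in characteristic 2, which is excluded in \cite{IK}.

The Nash map is constructed in \S 2. Toric singularities occupy \S 3 and
counterexamples \S 4; these two sections are independent. Beyond basic
facts, \S 3 quotes only the existence of toric resolutions, and the
counterexample quotes only Grothendieck's factoriality theorem.

We work over an algebraically closed field $k$ of any characteristic.
Varieties are irreducible and toric varieties are normal. As in
\cite{IK}, the variety $X$ is assumed to have a divisorial resolution in
the sense below.

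\section{Arcs and the Nash map}

\begin{defn}
A {\it resolution} of $X$ is a proper birational morphism $f:Y\to X$,
with $Y$ smooth, that is an isomorphism over $X\setminus\Sing X$. It is
{\it divisorial} if $f^{-1}(\Sing X)$ has pure codimension one.

A {\it divisor over $X$} is a prime divisor $E$ on a normal variety that
is proper and birational over $X$. We identify it with the valuation
$\ord_E$. It {\it appears} on $Y$ if its center on $Y$ is a divisor. It
is {\it essential} if its center on each resolution $f:Y\to X$ is an
irreducible component of $f^{-1}(\Sing X)$.
\end{defn}

\begin{say}\label{facts}
The $K$-points of the arc scheme $X_\infty$ are the {\it arcs}
$\alpha:\Spec K[[t]]\to X$; see \cite{DL}. Write $0$ and $\eta$ for the
closed and generic points of $\Spec K[[t]]$, and put
$\pi(\alpha)=\alpha(0)$ and $\ord_\alpha g=\ord_t\alpha^*g$. An
irreducible component of $\pi^{-1}(\Sing X)$ is {\it good} if it
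contains an arc with $\alpha(\eta)\notin\Sing X$. We use three standard
facts.
\begin{enumerate}
\item[(a)] If $X$ is affine and $\alpha$ is a specialization of $\beta$,
then $\ord_\beta g\leq\ord_\alpha g$ for $g\in k[X]$. Indeed, the
coefficients of $\alpha^*g$ are regular functions of $\alpha$.
\item[(b)] If $Y\to X$ is proper and is an isomorphism near
$\alpha(\eta)$, then $\alpha$ lifts uniquely to $Y$, by the valuative
criterion. If $\ord_\alpha=\ord_E$, the lift sends $0$ to the generic
point of the center of $E$.
\item[(c)] If $Y$ is smooth, then $Y_\infty\to Y$ is locally a product
with an infinite dimensional affine space. So the arcs through a
subvariety $Z\subset Y$ form an irreducible set, whose generic point
$\gamma_Z$ sends $0$ to the generic point of $Z$. If $Z$ is a divisor,
$\gamma_Z$ is transversal to it, so $\ord_{\gamma_Z}=\ord_Z$.
\end{enumerate}
\end{say}

\begin{thm}[Nash]\label{nashmap}
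Let $\alpha$ be the generic point of a good component. Then
$\ord_\alpha=\ord_E$ for an essential divisor $E$, and $E$ determines
$\alpha$.
\end{thm}

\begin{proof}
Let $f:Y\to X$ be a resolution. The lift of $\alpha$ passes through some
component $Z$ of $f^{-1}(\Sing X)$. Thus $\alpha$ is a specialization of
$f(\gamma_Z)\in\pi^{-1}(\Sing X)$, and so $\alpha=f(\gamma_Z)$. Taking
for $f$ a fixed divisorial resolution, we get a divisor $E$ with
$\alpha=f(\gamma_E)$ and $\ord_\alpha=\ord_E$. For arbitrary $f$, the
center of $E$ is then $Z$, by (b) and (c).
\end{proof}

The {\it Nash map} is the injection that sends the good component to
$E$.

\section{The Nash map of a toric singularity}

\begin{say}
Let $X$ be the affine toric variety of a strongly convex rational cone
$\sigma\subset N_\bR$, and let $M$ be the lattice dual to $N$. A cone is
{\it regular} if it is spanned by part of a basis of $N$. Put
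$$
S=\{v\in\sigma\cap N:\ v\text{ lies in no regular face of }\sigma\}.
$$
A primitive $v\in\sigma\cap N$ defines a divisor $D_v$ over $X$ with
$\ord_{D_v}x^u=\langle v,u\rangle$ for $u\in M$. Its center lies in
$\Sing X$ exactly when $v\in S$.

A lattice point with a positive multiple in $S$ is itself in $S$. Also,
a face that contains a sum of two vectors of $\sigma$ contains both, so
\begin{equation}\label{ideal}
S+(\sigma\cap N)\subset S.
\end{equation}
Call $v\in S$ {\it minimal} if it is not of the form $w+e$ with $w\in S$
and $0\neq e\in\sigma\cap N$.
\end{say}

\begin{say}\label{resolve}
Every toric variety has a toric resolution, which is an isomorphism over
its smooth locus \cite[Theorem 11.1.9]{CLS}. Let $X'\to X$ be a proper
toric morphism that is an isomorphism over $X\setminus\Sing X$, and let
$Z\subset X'$ be the reduced preimage of $\Sing X$. Blow up $Z$,
normalize, and take a toric resolution. The result $Y$ is a toric
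divisorial resolution of $X$, since $Z$ pulls back to a Cartier divisor.
The map $Y\to X'$ is an isomorphism over every smooth open set on which
$Z$ is already a divisor.
\end{say}

\begin{lem}\label{split}
Let $v\in S$ be primitive and not minimal. Then $v=p+q$, where $p,q$ are
part of a basis of $N$, $q\in S$, and $p$ lies in $S$ or on an edge of
$\sigma$.
\end{lem}

\begin{proof}
Write $v=w+e$ with $w\in S$ and $0\neq e\in\sigma\cap N$. If
$e\notin S$, then $e$ is a sum of primitive vectors on edges, and by
\eqref{ideal} we can move all but one of them into $w$. So, as in
\cite{IK}, we may assume that $e$ lies in $S$ or on an edge.

As $e$ and $v-e$ are nonzero vectors of $\sigma$, we have
$e\notin\bZ v$. Hence, in the lattice $N/\bZ v$, the class of $e$ is
$d\geq1$ times a primitive class. Lift that class to $p\in N$. Then
$dp=e+jv$ with $j\in\bZ$, and by changing the lift we can arrange that
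$0\leq j<d$. Put $q=v-p$. The pair $p,v$ is part of a basis, hence so is
$p,q$, and
$$
dp=e+jv,\qquad dq=w+(d-1-j)v.
$$
By \eqref{ideal}, $q\in S$. Likewise $p\in S$, unless $j=0$ and $e$ lies
on an edge, in which case $p$ lies on that edge.
\end{proof}

\begin{lem}\label{omit}
If $v\in S$ is primitive and not minimal, there is a toric divisorial
resolution of $X$ on which $D_v$ does not appear.
\end{lem}

\begin{proof}
Take $p,q$ from Lemma \ref{split} and let
$\tau=\bR_{\geq0}p+\bR_{\geq0}q$. The star subdivision of $\sigma$ at
$q$ joins $q$ to every face not containing it. If $p$ lies on an edge,
$\tau$ is a cone of this fan. Otherwise star subdivide once more, at
$p$. Since $q$ spans a ray of every maximal cone of the first
subdivision, $\tau$ is a cone of the second. We have subdivided only at
points of $S$, so the regular faces of $\sigma$ are untouched and
(\ref{resolve}) applies to the resulting $X'\to X$.

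The chart $U_\tau\subset X'$ is $\bA^2$ times a torus. On it the
preimage of $\Sing X$ is the divisor $D_q$ or $D_p\cup D_q$. So the
resolution of (\ref{resolve}) contains $U_\tau$ as an open set. There
the center of $D_v=D_{p+q}$ is $D_p\cap D_q$, of codimension two.
\end{proof}

\begin{thm}[{\cite[Theorem 3.16, Corollary 3.17]{IK}}]\label{toric}
The Nash map of an affine toric variety $X$ is bijective. More
precisely, for an exceptional divisor $E$ over $X$ the following are
equivalent:
\begin{enumerate}
\item[(i)] $E$ is in the image of the Nash map;
\item[(ii)] $E$ is essential;
\item[(iii)] $E$ appears on every divisorial resolution;
\item[(iv)] $E$ appears on every toric divisorial resolution;
\item[(v)] $E=D_v$ for a minimal element $v\in S$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{nashmap} gives (i)$\Rightarrow$(ii), and
(ii)$\Rightarrow$(iii)$\Rightarrow$(iv) hold by definition.

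Assume (iv). On a toric divisorial resolution, $E$ is a component of the
preimage of $\Sing X$, so it is torus invariant. Thus $E=D_v$ with
$v\in S$ primitive, and $v$ is minimal by Lemma \ref{omit}.

Assume (v). The arc $x^u\mapsto t^{\langle v,u\rangle}$ sends $\eta$
into the torus. It sends $0$ into the orbit of the smallest face
containing $v$, hence into $\Sing X$. So it lies in a good component.
By (i)$\Rightarrow$(v), already proved, the Nash map sends this
component to some $D_w$ with $w\in S$. By (\ref{facts}.a),
$\langle w,u\rangle\leq\langle v,u\rangle$ for all
$u\in\sigma^\vee\cap M$; that is, $v-w\in\sigma$. Minimality gives
$w=v$, which proves (i).
\end{proof}

\begin{rem}
The proof applies to any fan. Define $S$ and minimality within each
cone, and make the star subdivisions in the whole fan. In the last step,
if $v\in\sigma$, the generic arc of the component lies in the open chart
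$U_\sigma$ because its specialization does. So $w\in\sigma$ too.
\end{rem}

\section{Counterexamples to surjectivity}

\noindent
Take an arc through a point of multiplicity $m$ on a hypersurface in
$n$-space, and translate it by a vector $c$. If the arc is general, a
correction of one coordinate puts it back on the hypersurface, provided
that $c$ satisfies $m$ equations. Keeping its origin on a given Cartier
divisor costs one more equation. So the origin can move as soon as
$n\geq m+2$.

\begin{lem}\label{move}
Let $y$ be a closed point of a variety $Y$ with
$\widehat\cO_{Y,y}=k[[y_1,\dots,y_n]]/(F)$, and let $h\in\fm_y$. Let
$\alpha:\Spec K[[t]]\to Y$ be an arc with $\alpha(0)=y$ and
$\ord_\alpha(\partial F/\partial y_1)=m-1$, where $m\leq n-2$. Then
$\alpha$ is a specialization of an arc $\beta$ such that
$\beta(0)\neq y$ and $h$ vanishes at $\beta(0)$.
\end{lem}

\begin{proof}
View $\alpha$ as a vector of $n$ power series with $F(\alpha)=0$. Then
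$t\,(\partial F/\partial y_1)(\alpha)=t^mu$ for a unit $u\in K[[t]]$.
Let $A=K[[c_1,\dots,c_n]]$ and $I=(c_1,\dots,c_n)A[[t]]$. For $z\in I$
put
$$
\beta_z=\alpha+(c_1+tz,\,c_2,\dots,c_n).
$$
Then $F(\beta_z)\in I$, and Taylor's formula gives
\begin{equation}\label{taylor}
F(\beta_z)-F(\beta_{z'})\in(z-z')(t^mu+I)\qquad(z,z'\in I).
\end{equation}
Let $Q(\sum a_it^i)=\sum_{i\geq m}a_it^{i-m}$ be the quotient on
division by $t^m$. This operator on $A[[t]]$ is $A$-linear, so it
preserves every $I^r$. Define
$$
T:I\to I,\qquad T(z)=z-u^{-1}Q(F(\beta_z)).
$$
By \eqref{taylor}, $z-z'\in I^r$ implies $T(z)-T(z')\in I^{r+1}$. As
$A[[t]]$ is $I$-adically complete, $T$ has a fixed point $z$. For this
$z$,
$$
F(\beta_z)=a_0+a_1t+\dots+a_{m-1}t^{m-1}\qquad\text{with }a_i\in\fm_A.
$$

Lift $h$ to $k[[y_1,\dots,y_n]]$. By Krull's height theorem, the $m+1<n$
elements $a_0,\dots,a_{m-1},h(c)$ lie in a prime $P\neq\fm_A$ of $A$.
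With $B=A/P$, the vector $\beta_z$ defines a homomorphism
$\widehat\cO_{Y,y}\to B[[t]]$, hence a morphism $\Spec B\to Y_\infty$.
The closed point goes to $\alpha$; let $\beta$ be the image of the
generic point. Its origin has coordinates $(c_1,\dots,c_n)$. These are
not all zero in $B$, while $h(c)=0$ in $B$.
\end{proof}

\begin{thm}\label{notnash}
Let $g:Y\to X$ be a proper birational morphism of varieties and $y\in Y$
a closed point with $x=g(y)\in\Sing X$. Assume that
\begin{enumerate}
\item[(i)] $Y$ has a hypersurface singularity at $y$, whose
projectivized tangent cone $Z\subset\bP^{n-1}$ is reduced and
irreducible of degree $m\leq n-2$;
\item[(ii)] near $y$, the set $g^{-1}(x)$ is the zero set of one
function $h$.
\end{enumerate}
Then the exceptional divisor $E\cong Z$ of the blow-up $B_yY$ is not in
the image of the Nash map of $X$.
\end{thm}

\begin{proof}
Let $F=F_m+F_{m+1}+\cdots$ be an equation of $Y$ at $y$. The graded ring
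of $\cO_{Y,y}$ is the domain $k[y_1,\dots,y_n]/(F_m)$, and $\ord_E$ is
the $\fm_y$-adic order. Being irreducible, $F_m$ has a nonzero partial
derivative, say $\partial F_m/\partial y_1$. By degree it is not
divisible by $F_m$, so $\ord_E(\partial F/\partial y_1)=m-1$.

Suppose that the generic point $\alpha$ of a good component has
$\ord_\alpha=\ord_E$. Its lift to $Y$ passes through $y$, and Lemma
\ref{move} applied to the lift gives an arc $\beta$. Now $g(\beta)$
passes through $x$ and specializes to $\alpha$, so $g(\beta)=\alpha$.
Then $\beta(0)=y$ by (\ref{facts}.b), a contradiction.
\end{proof}

The next corollary is the general criterion of \cite{IK}. It is not
needed for the example.

\begin{cor}[{\cite[Theorem 4.3]{IK}}]
In Theorem \ref{notnash}, replace the conditions on $Z$ by the
following: $Z$ is smooth and not ruled, and its general point lies on a
line $L\subset Z$ with $H^1(L,N_{L|Z})=0$. Then $E$ is essential and not
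in the image of the Nash map.
\end{cor}

\begin{proof}
Let $m=\deg Z$. The bundle $N_{L|Z}$ has rank $n-3$ and degree $n-2-m$,
so such lines form a family of dimension $h^0(N_{L|Z})=2n-5-m$. To sweep
out $Z$ this must be at least $n-3$. Thus $m\leq n-2$ and Theorem
\ref{notnash} applies. A divisor that is exceptional over a smooth
variety is ruled \cite[Proposition 4]{Ab}, so $E$ appears on every
resolution.
\end{proof}

\begin{exmp}[{cf.\ \cite[Example 4.5]{IK}}]\label{example}
Let $\operatorname{char}k\neq3$ and
$$
X=(x_1^3+x_2^3+x_3^3+x_4^3+x_5^6=0)\subset\bA^5.
$$
Then the space of arcs through $\Sing X=\{0\}$ is irreducible, while $X$
has exactly two essential divisors.
\end{exmp}

\begin{proof}
The blow-up $Y=B_0X$ has an irreducible exceptional divisor $G$ and one
singular point $y$, the vertex of the chart
$$
Y_0=(y_1^3+\dots+y_5^3=0),\qquad y_i=x_i/x_5\ \ (i\leq4),\quad y_5=x_5.
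$$
So $B_yY$ is a resolution of $X$ with two exceptional divisors, $G$ and
$E$, and no other divisor can be essential. By Theorem \ref{notnash}
with $(m,n)=(3,5)$, the Nash map misses $E$. There are nonconstant arcs
through $0$, so there is exactly one good component, and its image $G$
is essential. The only arc inside $\Sing X$ is the constant arc, which
is the limit as $s\to0$ of $\alpha(st)$ for any arc $\alpha$ through
$0$. So there is no other component.

It remains to show that $E$ is essential. We use two elementary facts.
\begin{enumerate}
\item[(A)] If a noetherian local domain $R$ dominates a factorial local
ring $A\neq R$ with the same fraction field, then some height one prime
of $R$ contracts to a prime of height $\geq2$. Indeed, take
$a/b\in R\setminus A$ with $a,b\in A$ coprime. Then $b\in\fm_R$, and a
minimal prime of $bR$ contains both $a$ and $b$.
\item[(B)] If a divisor $H$ has a center of codimension $c$ on a smooth
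variety, then a top degree form regular at the generic point of that
center vanishes to order $\geq c-1$ along $H$. Indeed, we can choose
local coordinates of which $c$ are divisible by a local equation of $H$.
\end{enumerate}
A local complete intersection ring that is regular in codimension
$\leq3$ is factorial \cite[XI.3.14]{SGA}. Thus $\cO_{X,0}$ and
$\cO_{Y,y}$ are factorial.

Let $R$ be the local ring of a resolution of $X$ at the generic point of
the center of $E$. It is regular, so it differs from these two rings. By
(A), some prime divisor $D\subset\Spec R$ is exceptional over $X$. Any
such $D$ maps to $0$, so all the $x_i$ vanish on it. Since
$\ord_Ex_5=1$, we have $x_5\notin\fm_R^2$, and $x_5$ is a prime element
of $R$. Hence $D$ is unique, its ideal is $x_5R$, and all the $y_i$ lie
in $R$. As $\ord_Ey_i>0$, the ring $R$ dominates $\cO_{Y,y}$. By (A)
again, some prime divisor of $\Spec R$ is exceptional over $Y_0$. It is
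then exceptional over $X$, so it is $D$.

Let $\omega$ generate the canonical sheaf of the hypersurface $Y_0$. By
adjunction, its divisor on the smooth variety $B_yY_0$ is $(4-3)E=E$.
By (B), $\omega$ is regular along every divisor over $Y_0$ and vanishes
along every exceptional one, in particular along $D$. So $\omega/x_5$ is
regular on $\Spec R$, and (B) gives
$$
\dim R-1\leq\ord_E(\omega/x_5)=1-1=0.
$$
Thus $E$ appears on every resolution and is essential.
\end{proof}

\begin{rem}
With $(m,n)=(2,4)$ the same proof gives the threefold example
$x_1x_2=x_3^2-x_4^5$ of \cite{JK}, in every characteristic. Here
$Y_0=(y_1y_2=y_3^2-y_4^3)$, the blow-up $B_yY$ is smooth, and the
divisor of $\omega$ is again $E$. Grothendieck's theorem is not needed:
in both coordinate rings the first variable is prime and inverting it
gives a factorial ring, so both are factorial by Nagata's criterion.
\end{rem}

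\end{document}
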